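\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1.} }{\hfill$\square$\medskip}

\begin{document}
\noindent
{\Large {\bf Polynomial tau-functions characterize the KP and BKP hierarchies}}
\vskip 9 mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
Kac and van de Leur found all polynomial tau-functions of the multi-component KP hierarchy. We study the inverse problem for an arbitrary Hirota equation $P(D)\tau\cdot\tau=0$, of any degree and in any number of variables. Its polynomial solutions whose leading term is a given product of $N$ pairwise non-orthogonal linear forms depend on at most $N$ parameters. When this maximum is attained they are the $N$-lump solutions. We prove that, after a bounded number of lumps is deleted, every such solution is a product of linear functions and of tau-functions of the KP and BKP hierarchies. It follows that an equation has arbitrarily many interacting lumps if and only if it has the soliton solutions of one of these two hierarchies.\\
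\
\\{\it Keywords:} KP hierarchy, BKP hierarchy, Hirota bilinear equations, polynomial tau-functions, lumps\\
\
\\
{\it Math. Subject Classification (2020):} 14H70, 17B67, 17B69, 35Q53, 37K10
\end{abstract}

\section{Introduction}
Sato \cite{S} showed that the KP hierarchy is a system of bilinear equations on one function, the tau-function, and that all Schur polynomials satisfy it. The BKP hierarchy was constructed soon afterwards \cite{DJKM}. Kac and van de Leur determined all polynomial tau-functions of the KP hierarchy \cite{KL1}, of the multi-component KP hierarchy and its reductions \cite{KL2}, and of the BKP hierarchy \cite{KL3}. These solutions are very numerous. For instance, the KP tau-functions with leading term $s_\lambda$ fill an affine space of dimension $|\lambda|$.

One may ask which other bilinear equations have so many polynomial solutions. The families to look at are the $N$-lump solutions, whose zero set is asymptotic to $N$ hyperplanes in arbitrary position. They were found for the KP equation in \cite{MZ}, \cite{SA}, and for the BKP equation in \cite{GN}. Wilson \cite{W} proved that every polynomial tau-function of the KP hierarchy is a limit of them.

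Solutions of degree two exist for large classes of Hirota equations, integrable or not, and were classified by Ma and Zhou \cite{MaZ}. In \cite{CDY} particular polynomial tau-functions were used to detect bilinear equations. For solitons, the inverse problem was studied by Hietarinta \cite{H} through a computer search in bounded degree; see \cite{Shi} for recent work on his three-soliton condition. We know of no earlier classification for polynomial solutions of high degree.

In the present paper we show that large families of lumps come only from the KP and BKP hierarchies. No ansatz is imposed on the solutions. We fix the leading term and assume that the solutions with this leading term form a variety of the largest possible dimension. They are then given by Wick's formula (Theorem \ref{Twick}). The main result (Theorem \ref{Tmain}) says that, apart from a bounded number of lumps, they are products of linear functions and of KP and BKP tau-functions. Consequently an equation with arbitrarily many interacting lumps has $N$-soliton solutions for all $N$, and in the KP case it is satisfied by all the polynomials of \cite{KL1} after a linear substitution of the times (Theorem \ref{Tsol}). We end with the simplest case, that of three variables, where the equations can be listed (Theorem \ref{Tthree}).

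The proof reads the lump conditions as correlation functions of a free boson on an algebraic curve. The passage from lumps to solitons uses the level two null vector equation of \cite{BPZ} at $c=1$. Lemma \ref{Lpartner} was suggested by the structure of the even part of a Heisenberg vertex algebra of rank greater than one, cf.\ \cite{DN}. These arguments leave three possibilities: KP, BKP, and an elliptic kernel of the type that occurs in \cite{DJKM2}. We exclude the last one by means of the vertex operator construction of the basic representation of $\widehat{sl}_2$ \cite{FK}, \cite{Se}.

The bound in Theorem \ref{Tmain} comes from a compactness argument and is not effective. Families of less than maximal dimension are not treated.

\section{Polynomial solutions with a given leading term}
Let $P$ be an even polynomial on $\C^d$ with $P(0)=0$. We consider the equation
\begin{equation}\label{H}
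P(D)\,\tau\cdot\tau:=P(\partial_y)\,\tau(x+y)\tau(x-y)\big|_{y=0}=0 .
\end{equation}
Let $P_2$ be the quadratic part of $P$, let $\Delta=P_2(\partial_x)$, and put
\begin{equation}\label{B}
(v,w)=\partial_v\partial_wP(0),\qquad
B(v,w)=-\frac{\partial_v^2\partial_w^2P(0)}{2(v,w)} .
\end{equation}
Fix a set $S=\{v_1,\ldots,v_N\}\subset\C^d$, $N\ge2$, such that
\begin{equation}\label{iso}
(v_i,v_i)=0,\qquad (v_i,v_j)\ne0\quad\mbox{for }i\ne j .
\end{equation}
Let $\ell_i=v_i\cdot x$ and $L=\ell_1\cdots\ell_N$. Denote by ${\cal T}(S)$ the variety of polynomial solutions of (\ref{H}) whose homogeneous part of highest degree is $L$. Such a solution can exist only if $\Delta\log L=0$, and this is the first condition in (\ref{iso}).

\begin{lemma}\label{Luniq}
(a) If $\delta$ is homogeneous of degree less than $N$ and $P_2(D)L\cdot\delta=0$, then $\delta/L=\sum_ic_i/\ell_i$ with constants $c_i$. In particular $\delta=0$ if its degree is at most $N-2$.

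(b) Every $\tau\in{\cal T}(S)$ has the form
\begin{equation}\label{form}
\tau=(\ell_1+c_1)\cdots(\ell_N+c_N)+\mbox{terms of degree at most }N-2,
\end{equation}
and it is determined by $c=(c_1,\ldots,c_N)$.
\end{lemma}
\begin{pf}
Since $\Delta\log L=0$, we have $P_2(D)L\cdot\delta=L^2\Delta(\delta/L)$. Write $\delta/L=g/\ell_i$. The double pole of $\Delta(g/\ell_i)$ has to vanish, so the restriction of $g$ to the hyperplane $\ell_i=0$ is killed by the constant vector field $f\mapsto(v_i,\nabla f)$. By (\ref{iso}) this field is tangent to $\ell_i=0$ and transversal to all $\ell_j=0$, $j\neq i$. Hence the restriction has no poles. As its degree is at most $0$, it is a constant $c_i$. Now $\delta/L-\sum c_i/\ell_i$ has no poles and has negative degree, so it is zero.

For (b), apply (a) to the part of degree $N-1$ of a solution, and to the leading part of the difference of two solutions.
\end{pf}

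Thus $\dim{\cal T}(S)\le N$.

\begin{definition}
A set $S$ satisfying (\ref{iso}) is a {\rm lump set} if $\dim{\cal T}(S)=N$. The elements of ${\cal T}(S)$ are then called $N$-{\rm lump solutions}.
\end{definition}

A real solution with $M$ localized lumps in free position corresponds to $N=2M$, with the $v_i$ in complex conjugate pairs. Put $B_{ij}=B(v_i,v_j)$ and
\[
W(\theta)=\exp\Big(\sum_{i<j}B_{ij}\frac{\partial^2}{\partial\theta_i\partial\theta_j}\Big)\,\theta_1\cdots\theta_N .
\]
Let $\phi_i$ be formal centred Gaussian variables with $\langle\phi_i\phi_j\rangle=\frac12B_{ij}$ for $i\ne j$ and $\langle\phi_i^2\rangle=0$. For $I\subset\{1,\ldots,N\}$ define
\[
F_I=F\big((v_i)_{i\in I}\big)=P(\partial_y)\Big\langle\prod_{i\in I}(v_i\cdot y+\phi_i)^2\Big\rangle\Big|_{y=0}.
\]
By (\ref{B}) and (\ref{iso}), $F_I=0$ for $|I|\le2$.

\begin{theorem}\label{Twick}
The set $S$ is a lump set if and only if $F_I=0$ for all $I$. In this case ${\cal T}(S)$ consists of the polynomials $W(\ell_1+c_1,\ldots,\ell_N+c_N)$, $c\in\C^N$.
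\end{theorem}
\begin{pf}
Put $\theta_i=\ell_i+c_i$. If $\psi_i$ is an independent copy of $\phi_i$, then $\psi_i+\phi_i$ and $\psi_i-\phi_i$ are two independent families with covariance $B_{ij}$. Therefore
\[
W|_{x+y}\,W|_{x-y}=\Big\langle\prod_i\big((\theta_i+\psi_i)^2-(v_i\cdot y+\phi_i)^2\big)\Big\rangle ,
\]
and
\begin{equation}\label{WW}
P(D)W\cdot W=\sum_I(-1)^{|I|}F_I\Big\langle\prod_{i\notin I}(\theta_i+\psi_i)^2\Big\rangle .
\end{equation}
So if all $F_I$ vanish, $W$ is a solution for every $c$, and by Lemma \ref{Luniq} there are no others.

Conversely, let $S$ be a lump set, so that a solution (\ref{form}) exists for a Zariski dense set of $c$. For $j\geq2$ the equation expresses $P_2(D)L\cdot\tau_{N-j}$ through the parts of $\tau$ of higher degree; here $\tau_{N-j}$ is the part of degree $N-j$. By Lemma \ref{Luniq}(a) and induction, $\tau_{N-j}$ is given by a polynomial in $c$ of degree at most $j$. We obtain a polynomial $\tau(x,c)$ of total degree $N$ which solves (\ref{H}) for all $c$.

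Uniqueness gives $\tau(x+a,c)=\tau(x,c+\ell(a))$, so $\tau=f(\theta)$ for a polynomial $f$. The part of $\tau$ of total degree $N$ solves the equation with $P$ replaced by $P_2$. By uniqueness for that equation it equals $\Theta=\theta_1\cdots\theta_N$.

From now on regard the $\theta_i$ as independent variables. Then $f$ solves the equation with symbol $P(\sum k_iv_i)$, to which Lemma \ref{Luniq} also applies, and $\Delta=\sum_{i<j}(v_i,v_j)\partial_{\theta_i}\partial_{\theta_j}$. That lemma and (\ref{form}) show that $\deg(f-W)\le N-2$.

Suppose that some $F_I\neq0$, and let $n\geq3$ be the least size of such an $I$. By (\ref{WW}), $f\ne W$. Let $\delta$ be the leading part of $f-W$. Then $\Delta(\delta/\Theta)\ne0$ by Lemma \ref{Luniq}(a), and the leading terms in $P(D)f\cdot f=0$ give
\[
2\Delta(\delta/\Theta)=(-1)^{n+1}\sum_{|I|=n}F_I\prod_{i\in I}\theta_i^{-2}.
\]
Hence $\delta/\Theta$ has degree $2-2n$. All exponents in its Laurent monomials are at least $-1$, so each monomial has at least $2n-2>n$ negative exponents. The same is then true for $\Delta(\delta/\Theta)$, whereas the monomials on the right have exactly $n$. This is a contradiction.
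\end{pf}

In particular a subset of a lump set is a lump set. Deleting $v_i$ amounts to taking the coefficient of $c_i$ in $\tau$.

\section{The lumps of KP and BKP}
For the KP hierarchy one has $\theta_i=c_i+\sum_kkt_kz_i^{k-1}$ and $B_{ij}=(z_i-z_j)^{-2}$. Then (see \cite{MZ}, \cite{SA}, \cite{W})
\begin{equation}\label{det}
W=\det\Big(\theta_i\delta_{ij}+\frac{1-\delta_{ij}}{z_i-z_j}\Big)_{1\le i,j\le N}.
\end{equation}
For the BKP hierarchy one has $\theta_i=c_i+\sum_{k\ {\rm odd}}kt_kw_i^{k-1}$ and $B_{ij}=(w_i-w_j)^{-2}+(w_i+w_j)^{-2}$, cf.\ \cite{DJKM}, \cite{GN}. With $z_i=w_i^2$ this leads to the following definition.

\begin{definition}
Let $\lambda_i$ be non-zero numbers and $z_i$ distinct non-zero numbers. The array
\begin{equation}\label{std}
B_{ij}=\lambda_i\lambda_j\,\frac{q(z_i,z_j)}{(z_i-z_j)^2},\qquad i\neq j,
\end{equation}
is called a {\rm KP matrix} if $q=1$, and a {\rm BKP matrix} if $q(z,z')=z+z'$.
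\end{definition}

By polynomial interpolation, the polynomial $W$ formed from such a matrix and from arbitrary affine functions $\theta_i(x)$ is, up to a constant factor, a tau-function of the corresponding hierarchy in which the times are linear functions of $x$. We can now state the results; they are proved in Section \ref{Sclass}.

\begin{theorem}\label{Tmain}
There is a number $N_0$, depending only on $d$ and on $\deg P$, with the following property. From every lump set of (\ref{H}) one can delete at most $N_0$ elements and split the rest into parts, so that $B_{ij}=0$ between different parts, and on each part $(B_{ij})$ is zero, a KP matrix, or a BKP matrix. The corresponding solutions are therefore products of linear functions, KP tau-functions and BKP tau-functions.
\end{theorem}

\begin{theorem}\label{Tsol}
The following conditions are equivalent.

(i) Equation (\ref{H}) has arbitrarily large lump sets in which all $B_{ij}\ne0$.

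(ii) There is a $\C^d$-valued rational function $\Gamma(z)$ with $(\Gamma'(z),\Gamma'(w))\not\equiv0$, such that (\ref{H}) is satisfied by all the functions
\begin{equation}\label{sol}
\tau=\sum_{I\subset\{1,\ldots,N\}}\ \prod_{i\in I}a_i\,e^{(\Gamma(s_i)-\Gamma(r_i))\cdot x}\prod_{i<j\in I}\frac{E(s_i,s_j)E(r_i,r_j)}{E(s_i,r_j)E(r_i,s_j)} .
\end{equation}
Here either $E(z,w)=z-w$ (the KP case), or $\Gamma$ is odd and $E(z,w)=\frac{z-w}{z+w}$ (the BKP case).

In the KP case, shift $z$ so that $\Gamma$ is regular at $0$, and write $\Gamma(z)\cdot x=\sum_{k\ge0}t_k(x)z^k$. Then $\tau(t_1(x),t_2(x),\ldots)$ solves (\ref{H}) for every polynomial tau-function $\tau$ of the KP hierarchy.
\end{theorem}

The function $\Gamma$ may have several poles. Its principal parts then play the role of the several sets of times of the multi-component hierarchy.

\section{The bosonic formulation}
Let $X$ be a finite disjoint union of smooth irreducible projective curves, and let $v$ be a $\C^d$-valued rational function on $X$. Put
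\[
h(u,w)=(v(u),v(w)),\qquad B(u,w)=B(v(u),v(w)),\qquad b=\tfrac12B .
\]
We call $(X,v)$ {\it admissible} if $h$ is not identically zero on any component of $X\times X$, and $F(v(u_1),\ldots,v(u_n))\equiv0$ for all $n\geq1$. This property is preserved if we multiply $v$ by a non-zero rational function, pass to a finite cover, or omit components. In this and the next two sections $(X,v)$ is admissible.

Introduce symbols $\xi(u)$, $u\in X$. A {\it linear field} $\eta$ is a finite linear combination of these symbols, their derivatives, and their integrals along paths. Replacing $\xi$ by $v$ gives its {\it classical part}. Replacing $\xi(u)\otimes\xi(w)$ by $b(u,w)$ gives the {\it contraction} $b(\eta,\eta')$ of two linear fields, which is defined as long as poles are avoided. A vector of $\C^d$ also counts as a linear field, with zero contractions. If $\eta_i$ has classical part $p_i$, we put
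\begin{equation}\label{exp}
\big\langle\no{e^{\eta_1}}\cdots\no{e^{\eta_n}}\big\rangle_P=P(p_1+\cdots+p_n)\prod_{i<j}e^{b(\eta_i,\eta_j)} .
\end{equation}
By differentiation this defines $\langle\cdot\rangle_P$ on products of normally ordered polynomials times exponentials, and Wick's theorem holds. We write $\xi(u)^2$ for $\no{\xi(u)^2}$. Then $F=\langle\xi(u_1)^2\cdots\xi(u_n)^2\rangle_P$.

Let $\Pi$ be a product of normally ordered factors. An {\it extension} of $\Pi$ is a product $\Pi\,\xi(u_1)^2\cdots\xi(u_n)^2$ with $n\ge0$ and generic $u_i$. We call $\Pi$ {\it null} if $\langle\cdot\rangle_P$ vanishes on all its extensions. Admissibility says that the empty product $1$ is null. Put
\[
G_\Pi(\eta,\eta')=\langle\no{\eta\eta'}\,\Pi\rangle_P .
\]
In the arguments of $G_\Pi$ and $b$ we abbreviate $\xi(u)$ to $u$. Note that $G_1=h$. For null $\Pi$, Wick's theorem gives
\begin{equation}\label{wick}
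G_{\xi(u)^2\Pi}(\eta,\eta')=R+2b(u,\eta)\,G_\Pi(u,\eta')+2b(u,\eta')\,G_\Pi(u,\eta).
\end{equation}
Here $R=\langle\no{\xi(u)^2\eta\eta'}\,\Pi\rangle_P$ contains no contraction of $\xi(u)$ with $\eta$ or $\eta'$. So $R$, like $G_\Pi$, stays regular when $u$ approaches a generic point at which these contractions have a pole. Taking $\eta=\eta'=\xi(w)$ we find:
\begin{equation}\label{vanish}
\begin{array}{c}
G_\Pi(u,w)\mbox{ vanishes on every polar curve of }b\\
\mbox{on which both }u\mbox{ and }w\mbox{ vary.}
\end{array}
\end{equation}

\begin{lemma}\label{Ldiag}
On each component of $X$, the function $b$ is either regular along the diagonal or has a pole of order exactly two there.
\end{lemma}
\begin{pf}
Let the order of the pole be $k>0$. Let $\gamma$ be the least order of vanishing of $G_\Pi(w,w')$ along this diagonal, as $\Pi$ runs over the extensions of $1$. It is finite since $G_1=h$, and positive since $G_\Pi(w,w)=0$. By symmetry $k$ and $\gamma$ are even.

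Choose $\Pi$ for which the order is $\gamma$, and take $\eta=\xi(w)$, $\eta'=\xi(w')$ in (\ref{wick}). In a local coordinate put $a=u-w$ and $\delta=w-w'$. The left side is $O(\delta^\gamma)$. Hence the coefficient of $\delta^{\gamma-1}$ in
\[
b(u,w)G_\Pi(u,w')+b(u,w')G_\Pi(u,w)
\]
is regular at $a=0$. The lowest homogeneous part of this expression is a non-zero multiple of $a^{-k}(a+\delta)^\gamma+(a+\delta)^{-k}a^\gamma$. Its coefficient of $\delta^{\gamma-1}$ is $\big(\gamma-\binom{k+\gamma-2}{\gamma-1}\big)a^{1-k}$, and the other homogeneous parts contribute higher powers of $a$. So $\binom{k+\gamma-2}{\gamma-1}=\gamma$. Since $\gamma\ge2$, this forces $k=2$.
\end{pf}

Accordingly we call a component {\it regular} or {\it singular}. On a singular component $B\sim\rho(u)(u-w)^{-2}$, and $du^2/\rho$ is a rational quadratic differential. After passing to a connected double cover if necessary, it has a square root $\vartheta$. We replace $v$ by $v\vartheta$. Then $v$ and $\xi$ are differentials, and $B$ is a symmetric bidifferential. In any local coordinate at a generic point,
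\begin{equation}\label{norm}
B(u,w)=\frac1{(u-w)^2}+\mbox{regular terms}.
\end{equation}
This normalization is in force until Corollary \ref{Ccurve}.

\section{From lumps to solitons}
\begin{proposition}\label{Pcosh}
Let $\Pi$ be null.

(a) If $u$ is a generic point of a regular component and $\alpha\in\C$, then $\Pi\,\no{\cosh\alpha\xi(u)}$ is null.

(b) If $r$ and $s$ are close to a generic point of a singular component, then $\Pi\,\no{\cosh\int_r^s\xi}$ is null.
\end{proposition}
\begin{pf}
(a) Let $u_1,\ldots,u_j$ tend to $u$. Then $\xi(u_1)^2\cdots\xi(u_j)^2$ tends to $\no{\xi(u)^{2j}}$ plus a combination of lower even powers. By induction $\Pi\,\no{\xi(u)^{2j}}$ is null for all $j$.

(b) Put $\Theta=\int_r^s\xi$. For an extension $\Pi'$ of $\Pi$ let $C_{\Pi'}(r,s)=\langle\no{\cosh\Theta}\,\Pi'\rangle_P$. This function is symmetric in $r,s$ and vanishes for $r=s$. Suppose that it is non-zero for some $\Pi'$. Choose $\Pi'$ so that the order of vanishing $j$ of $C=C_{\Pi'}$ along $r=s$ is as small as possible. Then $j\ge2$. Put
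\[
T(u)=\langle\no{\xi(u)\sinh\Theta}\,\Pi'\rangle_P,\qquad U(u)=\langle\no{\xi(u)^2\cosh\Theta}\,\Pi'\rangle_P .
\]
Then $\partial_sC=T(s)$, $\partial_rC=-T(r)$ and $\partial_s^2C=T'(s)+U(s)$, where the prime is the derivative in $u$. By Wick's theorem and (\ref{norm}),
\[
C_{\xi(u)^2\Pi'}=U(u)+2\beta(u)T(u)+\beta(u)^2C,
\]
\[
\beta(u)=b(u,\Theta)=\frac12\Big(\frac1{u-s}-\frac1{u-r}\Big)+\beta_0(u),
\]
with $\beta_0$ holomorphic and $O(s-r)$.

Multiply by $\frac{du}{2\pi i(u-s)}$ and integrate over a small fixed circle around $r$ and $s$. By the choice of $j$ the left side is $O((s-r)^j)$. The same holds for the term with $\beta^2C$, and for the term with $\beta_0$, which equals $2\beta_0(s)\partial_sC$. What remains is
\[
U(s)+T'(s)-\frac{T(s)-T(r)}{s-r}=\partial_s^2C-\frac{(\partial_s+\partial_r)C}{s-r}=O\big((s-r)^j\big).
\]
Since $(\partial_s+\partial_r)C=O((s-r)^j)$, we get $\partial_s^2C=O((s-r)^{j-1})$. But $\partial_s^2C$ has order exactly $j-2$, a contradiction.
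\end{pf}

Apply (b) repeatedly and use (\ref{exp}). For short generic paths from $r_i$ to $s_i$ on singular components we obtain
\begin{equation}\label{hirota}
\sum_{\sigma\in\{\pm1\}^n}P\Big(\sum_i\sigma_ip_i\Big)\prod_{i<j,\ \sigma_i=\sigma_j}A_{ij}=0,
\end{equation}
where
\[
p_i=\int_{r_i}^{s_i}v,\qquad A_{ij}=\exp\int_{r_i}^{s_i}\!\!\int_{r_j}^{s_j}B .
\]
These are Hirota's conditions. They say that the $N$-soliton functions with momenta $p_i$ and phase factors $A_{ij}$ solve (\ref{H}). For two paths, from $r$ to $s$ and from $r'$ to $s'$, they read
\begin{equation}\label{two}
A\,P(p+p')+P(p-p')=0 .
\end{equation}
Here $P(p+p')\not\equiv0$, because its derivative $\partial_s\partial_{s'}$ at $s=r$, $s'=r'$ is $h(r,r')$.

\section{The interaction kernel}
The next lemma is where we use that $P$ is a polynomial.

\begin{lemma}\label{Lpoles}
(a) If $X_1$ is a regular component, then $B=0$ on $X_1\times X$.

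Suppose now that all components are singular.

(b) For generic $u$ the differential $B(u,\cdot)$ is exact.

(c) On every polar curve of $B$ both variables vary. Near a generic point of such a curve choose local coordinates in which it is given by $u=w$. Then $B=\mu(u-w)^{-2}+$regular terms, with a non-zero integer $\mu$.
\end{lemma}
\begin{pf}
(a) Combine the factor of Proposition \ref{Pcosh}(a) at $u\in X_1$ with a second factor $\no{\cosh\eta}$ of either type. If $p$ is the classical part of $\eta$, then
\[
e^{2\alpha b(u,\eta)}P(\alpha v(u)+p)+P(\alpha v(u)-p)=0\quad\mbox{for all }\alpha .
\]
For small generic $\eta$ the polynomial $P(\alpha v(u)+p)$ in $\alpha$ is non-zero, since $h\not\equiv0$. Hence $b(u,\eta)=0$.

(b) Let $\gamma$ be a loop avoiding the poles of $v$ and of $B(u,\cdot)$, and let $r,s$ be close to $u$. Continue (\ref{two}) in $s'$, going $n$ times around $\gamma$. With $\varpi=\oint_\gamma v$ and $\nu=\int_r^s\oint_\gamma B$ we get
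\[
Ae^{n\nu}P(p+p'+n\varpi)+P(p-p'-n\varpi)=0,\qquad n\in\mathbb Z .
\]
The two values of $P$ are polynomials in $n$, and the first is non-zero. So $e^\nu=1$. As $s$ is arbitrarily close to $r$, this gives $\nu=0$, and hence $\oint_\gamma B(u,\cdot)=0$.

(c) Suppose that $B(u,w)$ has a pole along $w=w_0$. By (b) there is no residue, so $A$ is single-valued and has an essential singularity at $s'=w_0$. Near $w_0$ we have $p'=p_0(s')+\varpi\log(s'-w_0)$ with $p_0$ meromorphic. Equation (\ref{two}) holds for all branches of the logarithm and is polynomial in it. It therefore remains true if the logarithm is replaced by an arbitrary constant. This shows that $A$ is meromorphic at $w_0$, a contradiction. The other variable is treated by symmetry.

Near a generic point of any other polar curve, $v$ is regular, so $A$ is meromorphic in $(s,s')$ by (\ref{two}). If $\mu$ is its order along the curve, then $B=\partial_s\partial_{s'}\log A$ has the stated form.
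\end{pf}

For the rest of this section all components are singular. We call $w_1$ a {\it partner} of a generic point $w_0$, with {\it biresidue} $\mu$, if $(w_0,w_1)$ lies on a polar curve as in Lemma \ref{Lpoles}(c). In particular $w_0$ is its own partner, with $\mu=1$. At partners we always use local coordinates matched by the polar curve.

\begin{lemma}\label{Lpartner}
Let $w_1$ be a partner of $w_0$ with biresidue $\mu$, and put $\chi=\xi(w_1)-\mu\,\xi(w_0)$. Then $\mu=\pm1$ and $b(\chi,\cdot)=0$. Moreover $G_\Pi(w,\chi)=0$ for every null $\Pi$ and every $w$ in the component of $w_0$.
\end{lemma}
\begin{pf}
Let $\xi_0(u)$, $\xi_1(u)$ denote $\xi$ near $w_0$, $w_1$, with both points at $u=0$. Fix a null product and let $\Pi$ run over its extensions. By (\ref{vanish}), $G_\Pi(\xi_0(0),\chi)=0$ for all these $\Pi$.

Suppose that $G_\Pi(\eta,\chi)=0$ for all these $\Pi$, where $\eta=\partial^k\xi_0(0)$. Apply (\ref{wick}) to $\eta$, $\chi$ and $\xi_0(u)$. The left side is zero, and $b(\xi_0(u),\chi)$ is regular at $u=0$ by the definition of $\chi$. So $b(\xi_0(u),\eta)\,G_\Pi(\xi_0(u),\chi)$ is regular. The first factor has a pole of order $k+2$, hence $G_\Pi(\partial^{k+1}\xi_0(0),\chi)=0$. By induction and analytic continuation we obtain the last assertion of the lemma.

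Now apply (\ref{wick}) with $\Pi=1$, $\eta=\xi(w)$ and $\eta'=\chi$, where $w$ is a generic point of the component of $w_0$. The left side is again zero. Let $u$ approach a partner $w_2$ of $w_0$ or of $w_1$. As $b(u,w)$ is regular there, so is $b(u,\chi)\,h(u,w)$. Since $h(w_2,w)\ne0$, the differential $b(\cdot,\chi)$ is regular at $w_2$. By Lemma \ref{Lpoles} it has no other poles and is exact, so it is zero. Its double pole at $w_1$ is proportional to $1-\mu^2$, whence $\mu=\pm1$.
\end{pf}

\begin{proposition}\label{Pthree}
After a change of the sign of $\vartheta$ on some components, there is a finite map of $X$ onto a union of smooth curves $Y$ such that $B$ is the pull-back of a bidifferential on $Y\times Y$. The latter vanishes on products of different components. On each component it equals $d_zd_w\log E(z,w)$, where one of the following holds.

(A) The component is $\mathbb P^1$, and $E=z-w$.

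(B) The component is $\mathbb P^1$ with the involution $\iota z=-z$, and $E=\frac{z-w}{z+w}$.

(C) The component is an elliptic curve $\C/\Lambda$ with the involution $\iota z=z+\omega$, where $\omega$ has order two, and $E^2=e(z-w)$. Here $e$ is an elliptic function with divisor $2(0)-2(\omega)$ and $e(z)e(z+\omega)=1$.

If $X$ is connected, there is a $\C^d$-valued rational function $\Gamma$ on $Y$ such that $(Y,d\Gamma)$ is admissible and has this kernel. In cases (B) and (C), $\Gamma\circ\iota=-\Gamma$.
\end{proposition}
\begin{pf}
By Lemma \ref{Lpartner}, partners have the same partners, and biresidues multiply. So being partners with $\mu=1$ is an equivalence relation. Let $Y$ be the quotient curve. The same lemma shows that $B$ descends to $Y$.

A generic point of $Y$ has at most one partner other than itself, and then $\mu=-1$. This defines an involution $\iota$ on some components, and $B$ is anti-invariant under $\iota$ in each variable. If $\iota$ exchanges two components, we change the sign of $\vartheta$ over one of them, which identifies the two. So we may assume that $\iota$ preserves components. On a product of different components $B(u,\cdot)$ is then holomorphic and exact, hence zero.

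Consider one component, and write $B(u,\cdot)=df$. If there is no involution, $f$ has just one pole, which is simple, so the curve is $\mathbb P^1$. Otherwise $f$ has simple poles at $u$ and $\iota u$ and can be taken anti-invariant. For an anti-invariant holomorphic differential $\alpha$, the two residues of $f\alpha$ are equal and have sum zero. Thus $\alpha$ vanishes at the generic point $u$, so $\alpha=0$. Hence the curve and its quotient by $\iota$ have the same genus $g$. By the Riemann--Hurwitz formula $\iota$ has $2-2g$ fixed points, so we are in case (B) or (C).

In all three cases $B-d_zd_w\log E$ is holomorphic, and in case (C) it is also anti-invariant. Hence it is zero.

Now let $X$ be connected. The fields $\chi$ of Lemma \ref{Lpartner} and the fields $\varpi=\oint_\gamma\xi$ have zero contractions, so we may identify them with their classical parts. Let $U_0\subset\C^d$ be the span of these vectors. We claim that
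\[
G_\Pi(w,\epsilon)=0\quad\mbox{for all }\epsilon\in U_0,\ w\in X,
\]
whenever $\Pi$ is null and has polynomial factors. For $\epsilon=\chi$ this is Lemma \ref{Lpartner}. For $\epsilon=\varpi$, continue the identity of Proposition \ref{Pcosh}(b) around $\gamma$. It gives $\langle\no{\cosh(\int_r^s\xi+n\varpi)}\,\Pi\rangle_P=0$ for all $n\in\mathbb Z$. This is a polynomial in $n$, and we apply $\partial_n\partial_s$ at $n=0$, $s=r$.

Since the elements of $U_0$ are linear fields built from $\xi$, also $G_\Pi(\epsilon,\epsilon)=0$. It follows that $\Pi\,\no{(\xi(u)+\epsilon)^2}$ is null. Let $\bar v$ be the projection of $v$ along $U_0$ onto a complement. By induction, $\langle\cdot\rangle_P$ vanishes on all products of squares of the fields $\xi+\bar v-v$. The claim for $\Pi=1$ shows that $h$ is unchanged. So $(X,\bar v)$ is admissible, with the same $B$. By the definition of $U_0$, the differential $\bar v$ descends to $Y$, is anti-invariant under $\iota$, and has no periods. We take for $\Gamma$ its primitive, anti-invariant in cases (B) and (C).
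\end{pf}

\section{The elliptic case}
\begin{proposition}\label{Pell}
Case (C) does not occur.
\end{proposition}
\begin{pf}
We may assume that $X$ is connected, and replace it by $(Y,d\Gamma)$. The function $E(z)=\sqrt{e(z)}$ is meromorphic on $\C$ and satisfies $E(z)E(z+\omega)=\pm1$. Hence it has period $2\omega$. Continue (\ref{hirota}) to $r_i=s_i+\omega$. Then $p_i=2\Gamma(s_i)$ and $A_{ij}=e(s_i-s_j)^2$, so that
\begin{equation}\label{long}
\sum_{\sigma\in\{\pm1\}^n}P\Big(2\sum_i\sigma_i\Gamma(s_i)\Big)\prod_{i<j}e(s_i-s_j)^{\sigma_i\sigma_j}=0\quad\mbox{for all }n .
\end{equation}
Restrict $P$ to the span of the values of $\Gamma$; it stays non-zero because $h\not\equiv0$. In a basis of this span the components $\Gamma_j$ are linearly independent. We shall show that (\ref{long}) is impossible.

Let $V=\C[\varphi',\varphi'',\ldots]\otimes\C[e^{\pm\varphi}]$ be the basic representation of $\widehat{sl}_2$ in the realization of \cite{FK}, \cite{Se}. Its currents are $H=\varphi'$ and $X^\pm=e^{\pm\varphi}$, where $\varphi(z)\varphi(w)\sim2\log(z-w)$. Each eigenspace of $H_0$ is irreducible under the modes $H_n$, and $V$ is a direct sum of finite-dimensional modules for the zero modes.

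Choose one point $\zeta_a$, $a=1,\ldots,m$, from each $\iota$-orbit of poles of $\Gamma$, and place a copy of $V$ there. For $\Psi\in V^{\otimes m}$ and currents $X_i$, define $\langle X_1(s_1)\cdots X_n(s_n)\Psi\rangle_Y$ by Wick's rule. Fields $\varphi$ at different points are contracted with $\log e(z-w)$. Fields within one state or one current are contracted with the regular function $\log\big(e(z-w)/(z-w)^2\big)$. Thus $\langle1\rangle_Y=1$. If $e(z)=\kappa^2z^2+\cdots$, then
\[
\Big\langle\prod_{i=1}^nX^{\sigma_i}(s_i)\Big\rangle_Y=\kappa^n\prod_{i<j}e(s_i-s_j)^{\sigma_i\sigma_j}.
\]
These correlation functions are meromorphic in each $s_i$. Their Laurent expansion at $s_i=\zeta_a$ is obtained by letting the current $X_i$ act on the $a$-th factor of $\Psi$. Indeed, the singular part of the contraction gives the annihilation part of the vertex operator, and the Taylor series at $\zeta_a$ gives the creation part.

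An anti-invariant elliptic function is determined by its principal parts. So each $\Gamma_j(z)$ is a linear combination of the derivatives of positive order of the functions $\log e(z-\zeta_a)$. Hence there are linearly independent combinations $\eta_j$ of the fields $\varphi^{(k)}(\zeta_a)$, $k\ge1$, whose contractions with $\varphi(z)$ are $2\Gamma_j(z)$. Let $\Psi_P\in V^{\otimes m}$ be $P(\eta_1,\eta_2,\ldots)$ with the mutual contractions of the $\eta_j$ subtracted. This vector is non-zero, has $H_0$-weight zero, and is even in $\varphi$. With $J=X^++X^-$, equation (\ref{long}) becomes
\[
\langle J(s_1)\cdots J(s_n)\Psi_P\rangle_Y=0 .
\]
So $\langle\cdot\rangle_Y$ vanishes on the subspace generated from $\Psi_P$ by the modes of $J$ in the $m$ factors.

The element $J$ is conjugate to $H$ in $sl_2$. Therefore $V^{\otimes m}=\bigoplus_{k\in\mathbb Z^m}V_k$, where $J_0$ acts in the $a$-th factor by $2k_a$, and the $V_k$ are irreducible and pairwise non-isomorphic under the modes of $J$. Thus $\langle\cdot\rangle_Y$ vanishes on every $V_k$ in which $\Psi_P$ has a non-zero component.

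There is such a $k$ with $\sum k_a=0$. To see this, decompose $V^{\otimes m}$ under the diagonal $sl_2$. The involution $\varphi\mapsto-\varphi$ equals $\exp(\pi iJ_0/2)$, and it acts by $(-1)^l$ on the $H_0$-weight zero vector of a module of dimension $2l+1$. So only even $l$ occur in $\Psi_P$. In such a module the weight zero vectors of $H_0$ and $J_0$ are the zonal harmonics for two orthogonal axes. Their scalar product is proportional to the value at $0$ of the $l$-th Legendre polynomial, which is non-zero for even $l$. Hence $\Psi_P$ has a non-zero projection on the kernel of the diagonal $J_0$.

Finally, suppose that $\langle\cdot\rangle_Y$ vanishes on $V_k$. Let $\varepsilon_a$ be the standard basis of $\mathbb Z^m$. Take $Z\in sl_2$, $Z\neq0$, with $[J,Z]=2Z$, and $\Psi\in V_{k-\varepsilon_a}$. The function $\langle Z(s)\Psi\rangle_Y$ has zero Laurent series at $\zeta_a$, so it vanishes identically. Expand it at another point $\zeta_{a'}$. The modes of $Z$ in that factor, applied to all such $\Psi$, span a non-zero subspace of $V_{k-\varepsilon_a+\varepsilon_{a'}}$ which is stable under the modes of $J$. By irreducibility $\langle\cdot\rangle_Y$ vanishes on $V_{k-\varepsilon_a+\varepsilon_{a'}}$. Repeating this we reach $V_0$, which contains $1$. This contradicts $\langle1\rangle_Y=1$.
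\end{pf}

We now return to the original curve, on which $v$ is a function.

\begin{corollary}\label{Ccurve}
Let $(X,v)$ be admissible. Its components fall into classes such that $B=0$ between different classes, and on each class either $B=0$ or
\begin{equation}\label{pres}
B(u,u')=\lambda(u)\lambda(u')\,\frac{q(z(u),z(u'))}{(z(u)-z(u'))^2},\qquad q=1\ \mbox{ or }\ q=z+z' .
\end{equation}
Here $\lambda$ and $z$ are rational functions. On each component of the class, $\lambda$ is non-zero and $z$ is non-constant.
\end{corollary}
\begin{pf}
The regular components form a class with $B=0$. The other classes correspond to the components of $Y$. Let $w$ be the coordinate on such a component. In case (A) take $z=w$ and $\lambda=dw/\vartheta$. In case (B) take $z=w^2$ and $\lambda=\sqrt2\,dw/\vartheta$. If a double cover was needed to define $\vartheta$, its deck transformation sends each point to a partner with $\mu=-1$. So we are in case (B), and $z$ and $\lambda$ descend to the original curve.
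\end{pf}

\section{The classification of lumps}\label{Sclass}
\begin{pf}[Proof of Theorem \ref{Tmain}]
Suppose that the theorem fails for some $d$ and some degree. Then for each $n$ there are a polynomial of this degree and a lump set $S_n$ for which the conclusion fails with $N_0=n$. Let $K$ be the ultrapower of $\C$ by a non-principal ultrafilter on $\mathbb N$. Let $P$ and $S\subset K^d$ be the ultraproducts of these polynomials and sets. The set $S$ satisfies (\ref{iso}), and $F$ vanishes on its finite subsets. The field $K$ is isomorphic to $\C$, so Corollary \ref{Ccurve} holds over $K$.

Call an irreducible cone $C\subset K^d$ {\it essential} if it has dimension at least two and the lines through the points of $S\cap C$ are Zariski dense in it. In any product of essential cones, the multiples of tuples of distinct elements of $S$ are dense. So $(v,w)$ does not vanish identically on a product of two essential cones, and $F$ vanishes on all products.

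Call an irreducible curve in the projectivization $\mathbb PC$ {\it full} if every quadric containing it contains $\mathbb PC$. Any finitely many points of $\mathbb PC$ lie on a full curve. The numerator and the denominator in (\ref{B}) have degree at most two in each argument. Hence the normalizations of finitely many full curves form an admissible curve, and $B$ vanishes on a product of two full curves only if it vanishes on the product of their cones.

By Corollary \ref{Ccurve}, an essential cone $C$ with $B=0$ on $C\times C$ has $B=0$ on every $C\times C'$. On the remaining essential cones, the relation $B|_{C\times C'}\ne0$ is an equivalence relation. In each equivalence class fix one full curve $X_0$ and one presentation (\ref{pres}) on it.

Let $X'$ and $X''$ be full curves in cones of this class. The presentation on $X_0\sqcup X'\sqcup X''$ can be chosen to extend the fixed one. Indeed, for two presentations on $X_0$ the functions $z$ have the same generic fibres, since these are given by the poles of $B$. So they differ by a M\"obius transformation. The ratio of the two functions $\lambda$ is then a rational function of $z$, and the same substitution can be made on $X'$ and $X''$.

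Let $C$ be a cone of the class. By what we have just shown, for all but finitely many points $w$ of any full curve in $\mathbb PC$, the function $B(w,\cdot)$ on $X_0$ has the form (\ref{pres}), with uniquely determined $\lambda(w)$ and $z(w)$. The set of all $w$ with this property is constructible, hence it contains a dense open set. We obtain rational functions $\lambda$ and $z$ on $C$. Formula (\ref{pres}) holds on $C\times C'$ for any two cones of the class, because it holds on products of full curves.

Let $C^\circ\subset C$ be the dense open cone where $\lambda$ and $z$ are regular and non-zero. If $B=0$ on $C\times C$, put $C^\circ=C$. For distinct elements of $S$ the function $B$ is regular. So if they lie in sets $C^\circ$, $C'^\circ$ of the same class, their values of $z$ are different and (\ref{std}) holds.

Every component of positive dimension of the closure of a subset of $S$ in $\mathbb P^{d-1}$ gives an essential cone. By Noetherian induction, finitely many of the sets $C^\circ$ therefore cover all but finitely many elements of $S$, say all but $n_0$. Assign each covered element to the first set that contains it.

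These sets and the functions $\lambda$, $z$ on them are given by finitely many polynomials over $K$. By {\L}o\'s's theorem, for infinitely many $n$ the set $S_n$ has the required form after the deletion of at most $n_0$ elements. For $n\ge n_0$ this is a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{Tsol}]
Assume (i), and form the ultraproduct as above, now with $P$ fixed. The set $S$ is infinite, so there is an essential cone, and $B\not\equiv0$ on it. A full curve in this cone is admissible. There is an isomorphism $K\to\C$ fixing the coefficients of $P$, so we get a connected admissible curve over $\C$ with $B\neq0$. It is singular by Lemma \ref{Lpoles}(a). Propositions \ref{Pthree} and \ref{Pell} give an admissible pair $(\mathbb P^1,d\Gamma)$ of type (A) or (B). For this pair the conditions (\ref{hirota}) say that the functions (\ref{sol}) are solutions.

Conversely, (ii) gives (\ref{hirota}), that is, $\langle\prod_i\no{\cosh\int_{r_i}^{s_i}\xi}\rangle_P=0$, with $v=\Gamma'$ and contraction $\frac12\partial_z\partial_w\log E$. Apply $\prod_i\partial_{s_i}^2$ at $s_i=r_i$. For two factors this shows that $B=\partial_z\partial_w\log E$, and in general it gives $F=0$. By Theorem \ref{Twick}, the vectors $\Gamma'(z_i)$ with generic $z_i$ form a lump set, and all $B_{ij}\ne0$.

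For the last assertion we use the following results of \cite{W}. The variety of pairs of $N\times N$ matrices $(M,Z)$ such that $[M,Z]-1$ has rank one is irreducible. The pairs for which $Z$ has distinct eigenvalues are dense in it, and for them $\det(M+\sum_kkt_kZ^{k-1})$ is the determinant (\ref{det}). Every polynomial tau-function of the KP hierarchy is a multiple of such a determinant with $Z$ nilpotent.

In the KP case $\det(M+\Gamma'(Z)\cdot x)$ thus solves (\ref{H}) for a dense set of pairs. By continuity it does so for nilpotent $Z$, and then $\Gamma'(Z)\cdot x=\sum_kkt_k(x)Z^{k-1}$.
\end{pf}

\section{Equations in three variables}
For $d=3$ the equation itself can be recovered. We find the three equations in three variables that appear in the list of \cite{H}.

\begin{theorem}\label{Tthree}
Let $d=3$ and let $P_2$ be non-degenerate. Equation (\ref{H}) has arbitrarily large lump sets if and only if $P$ is quadratic or, up to a constant factor and a linear change of variables, $P(D)$ is one of
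\[
D_x^4+3D_y^2-4D_xD_t,\qquad
D_x^6-5D_x^3D_y-5D_y^2+9D_xD_t,
\]
\[
D_x^3D_t-D_yD_t-3D_x^2 .
\]
\end{theorem}
\begin{pf}
A quadratic $P$ has the solutions $\prod(\ell_i+c_i)$. The three listed equations belong to the KP, BKP and two-component BKP hierarchies \cite{DJKM}, \cite{JM}. They have the solutions (\ref{sol}) with
\begin{equation}\label{gam}
\Gamma=(z,z^2,z^3),\qquad\Gamma=(z,z^3,z^5),\qquad\Gamma=(z,z^3,z^{-1}),
\end{equation}
respectively. So Theorem \ref{Tsol} applies to them.

Conversely, all lump sets lie on the cone over the conic $P_2=0$. If they are arbitrarily large, the conic is admissible, because a rational function that vanishes on all tuples of distinct points from arbitrarily large finite sets is zero.

Suppose that $B\ne0$. The space $U_0$ in the proof of Proposition \ref{Pthree} lies in the kernel of $(\cdot,\cdot)$, so it is zero. Hence $v=d\Gamma$, and partners lie over the same point of the conic. Thus $\zeta=z$ in case (A), and $\zeta=z^2$ in case (B), is a coordinate on the conic. After a linear change of variables,
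\[
\Gamma'(z)=n(\zeta)/f(\zeta),\qquad n(\zeta)=(1,\zeta,\zeta^2),
\]
with $f$ rational. The product $(n(\zeta),n(\zeta'))$ is a multiple of $(\zeta-\zeta')^2$. So by (\ref{B}), $\partial_{n(\zeta)}^2\partial_{n(\zeta')}^2P(0)$ is a non-zero multiple of $f(\zeta)f(\zeta')q(\zeta,\zeta')$. It follows that $f$ is a polynomial, of degree at most $4$ in case (A) and at most $3$ in case (B).

The differentials $\zeta^jdz/f$, $j=0,1,2$, have no residues. In case (A) this excludes roots of $f$ of order at most $3$. So $f$ is constant or a fourth power, and a M\"obius transformation makes it constant. In case (B) it excludes all non-zero roots, so $f$ is a multiple of $\zeta^j$ with $0\le j\le3$. Using $z\mapsto1/z$ we may take $j\le1$. We arrive at (\ref{gam}).

It remains to see that $v$ and $B$ determine $P$ up to a factor, including the case $B=0$. For fixed $v$ and $B$ the conditions $F=0$ are linear in $P$. Subtract from $P$ a multiple of the corresponding polynomial of the list, or subtract $P_2$ if $B=0$, so that the difference has no quadratic part. If it is not zero, let $R$ be its lowest homogeneous part, of degree $2k\geq4$. The condition $F=0$ for $k$ vectors gives $\partial_{v_1}^2\cdots\partial_{v_k}^2R=0$ for all isotropic $v_i$.

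In orthonormal coordinates the operators $\partial_v^2$ span the same space as the operators $\partial_i\partial_j$ and $\partial_i^2-\partial_j^2$, $i\neq j$. The products of two of these span all homogeneous operators of order four. By induction the products of $k\ge2$ of them span all homogeneous operators of order $2k$. Hence $R=0$, a contradiction.
\end{pf}

\end{document}
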